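# Exponential Steady-State Spectral Kissing and Its Critical Scaling at Any Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady-state density matrix of a dissipative Kerr parametric oscillator (KPO) was recently found numerically to have paired eigenvalues, an effect called steady-state spectral kissing. We prove this pairing and determine how it disappears, for any thermal occupation of the bath. At every fixed ratio $0<\kappa/\kappa_c<1$ of the dissipation rate to its critical value, the splittings are exponentially small in the squeezing amplitude $\xi$. Near $\kappa_c$, the steady state is a Gibbs state of a quantum sextic oscillator, up to an error smaller than the level spacing. In this region the number of kissing levels is asymptotically $(\sqrt3/2)\,\xi(1-\kappa/\kappa_c)$, independently of temperature. This replaces a proposed square-root law, which overcounts by a diverging factor. We also derive the previously fitted threshold exponent $\nu=1$ and locate a logarithmic singularity in the density of states. The last pair splits in a window of relative width $\xi^{-1}$, much narrower than the window $\xi^{-2/3}$ over which the dissipative phase transition is rounded.

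## I. Introduction

In an isolated KPO, the levels below the top of a double well merge in pairs as the drive grows. This spectral kissing has been observed in a superconducting circuit [1] and signals an excited-state quantum phase transition (ESQPT) [2].

Karthik *et al.* [3] discovered numerically that the open KPO has a similar structure in the spectrum of the steady-state Hamiltonian $H_{\rm ss}=-\ln\rho_{\rm ss}$. They related it to the two classical attractors, which merge at a critical dissipation rate $\kappa_c$. By analogy with the isolated system, they estimated the number of paired levels as

$$N_{\rm est}=\frac{2\xi}{\pi}\sqrt{1-(\kappa/\kappa_c)^2}.\tag{1}$$

They also fitted the law $1-\kappa^*/\kappa_c\propto\xi^{-\nu}$, with $\nu=1$, to the rate $\kappa^*$ at which the lowest pair splits. These two findings conflict, because Eq. (1) would give $\nu=2$.

Here we settle the conflict starting from the Lindblad equation. We first prove that the pairing is exponential. We then obtain $H_{\rm ss}$ near $\kappa_c$ accurately enough to resolve individual levels. This confirms $\nu=1$, shows that Eq. (1) fails in the critical region, and gives the correct count there.

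The closest earlier analysis of the critical region is by Lin, Nakamura, and Dykman [4]. They eliminated the fast quadrature adiabatically and found a Boltzmann-like Wigner function with a sextic potential, which is our leading approximation. Zhang and Baranger [5] obtained the finite-size exponents of the photon number and of the Liouvillian gap. A related equilibrium description for two-photon loss appears in Ref. [6]. These works concern phase-space distributions and observables. The eigenvalues of $\rho_{\rm ss}$ require an operator estimate, and they turn out to obey different scaling laws.

Away from $\kappa_c$, Marthaler and Dykman [7] derived the semiclassical populations for weak damping. Minganti *et al.* [8] described the limiting steady state as a mixture of two symmetry-broken states. Exact steady states are known at zero temperature [9,10]. Our proofs do not use them and also cover the thermal case studied in Ref. [3].

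Section II introduces the model, and Sec. III establishes the pairing. Section IV gives the critical form of $H_{\rm ss}$, and Sec. V derives its consequences. We conclude in Sec. VI. The estimates are proved in the appendices.

## II. Open KPO: Model and phase-space equations

As in Ref. [3], we take $\hat H=K\hat a^{\dagger2}\hat a^2-\epsilon_2(\hat a^{\dagger2}+\hat a^2)$ with $K,\epsilon_2>0$, and

$$\dot\rho=-i[\hat H,\rho]+\kappa(1+n_{\rm th})\mathcal D[\hat a]\rho+\kappa n_{\rm th}\mathcal D[\hat a^\dagger]\rho,\tag{2}$$

where $\mathcal D[O]\rho=O\rho O^\dagger-\{O^\dagger O,\rho\}/2$. With $\xi=\epsilon_2/K$ and $\kappa_c=4\epsilon_2$, we define

$$g=\frac{\kappa}{\kappa_c},\qquad \delta=1-g,\qquad h=\frac1{2\xi},\qquad \sigma=n_{\rm th}+\frac12 .$$

By $\rho_{\rm ss}$ we mean a parity-symmetric stationary state with finite photon-number moments. Such a state exists (App. A), and the proofs do not use uniqueness. Its eigenvalues are $p_0\ge p_1\ge\dots$, and those of $H_{\rm ss}$ are $\eta_j=-\ln p_j$.

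Throughout, $n_{\rm th}\ge0$ and $g_0\in(0,1)$ are arbitrary but fixed, $g\ge g_0$, and $\xi$ is large. The positive constants $c,C$ may change from line to line but do not depend on $\xi$ or $g$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

We measure time in units of $2/\kappa_c$ and set $\hat a=e^{i\pi/4}(\hat X+i\hat P)/\sqrt2$. Let

$$z=(X,P),\qquad r=|z|,\qquad s=hr^2,\qquad \mathcal R=X\partial_P-P\partial_X .$$

The Hamiltonian has Weyl symbol $XP+h(r^4/4-r^2+1/2)$. The stationary Wigner function therefore obeys the exact equation

$$\mathcal LW\equiv-\nabla\cdot(FW)+g\sigma\Delta W-h\mathcal R\,(2+\Delta/4)W=0,\tag{3}$$

with classical flow

$$F=Jz+s\,(P,-X),\qquad J={\rm diag}(\delta,\,-1-g).$$

We also use the Husimi function $Q=e^{\Delta/4}W\ge0$, and $\langle\cdot\rangle$ always denotes an average over $Q$. Conjugation by $e^{\Delta/4}$ replaces $z$ by $z+\nabla/2$ in Eq. (3). Taking the adjoint gives

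$$\langle\mathcal Af\rangle=0,\qquad \mathcal A=F\cdot\nabla+\nabla\cdot(g\sigma-J/2)\nabla+h(3+z\cdot\nabla)\mathcal R,\tag{4}$$

for every smooth $f$ with polynomially bounded derivatives.

## III. Open KPO: Exponential spectral kissing

For $g<1$, let $s_*=\sqrt{1-g^2}$. The matrix $J$ has the same eigenvalues as $\left(\begin{smallmatrix}0&s_*\\ s_*&-2g\end{smallmatrix}\right)$. A rotation to quadratures $(Y,Z)$ thus turns the flow into

$$\dot Y=(s_*+s)Z,\qquad \dot Z=(s_*-s)Y-2gZ.\tag{5}$$

This is motion in a double well with friction acting on $Z$. The attractors lie at $Z=0$, $s=s_*$. Appendix B shows that the steady state concentrates exponentially near them. Appendix C shows that the coherence between the two wells is also exponentially small, which gives our first result.

**Result 1.** *For $g_0\le g<1$ and every $j\ge0$,*

$$p_{2j}-p_{2j+1}\le C\xi^{C}\exp(-c\,\xi\delta^{3/2}),\tag{6}$$

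*with constants independent of $j$. The same bound holds for the difference between the $j$th even-parity and the $j$th odd-parity eigenvalue.*

To transfer this to $H_{\rm ss}$, we need lower bounds on the $p_j$. Appendices A and C give

$$p_0\ge\frac c\xi,\qquad \eta_{j+1}-\eta_j\le\ln\frac{n_{\rm th}+1}{n_{\rm th}}\quad(n_{\rm th}>0).\tag{7}$$

The approximate thermal spacing found in Ref. [3] is therefore an exact upper bound on every gap.

Now use $\eta_{2j+1}-\eta_{2j}\le(p_{2j}-p_{2j+1})/p_{2j+1}$. At any fixed $0<\kappa/\kappa_c<1$ and $n_{\rm th}>0$, **the lowest $c\xi$ levels of $H_{\rm ss}$ form pairs split by at most $e^{-c\xi}$**, where $c$ now also depends on $\kappa/\kappa_c$. At $n_{\rm th}=0$, the same splitting bound holds for all levels with $\eta_j\le c\xi$.

## IV. Critical region: The steady-state Hamiltonian

Equation (6) stops being useful when $\xi\delta^{3/2}$ is of order one. To describe this region, we introduce

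$$\mu=(2\xi)^{2/3}\delta,\qquad \lambda=2\sqrt3\,\xi\delta=\frac{\sqrt3}{2}\,\frac{\kappa_c-\kappa}{K},\qquad T=3^{1/4}(2n_{\rm th}+1)\sqrt\xi .$$

Let $e_0(\lambda)<e_1(\lambda)<\dots$ be the eigenvalues of the sextic oscillator

$$\mathsf H_\lambda=-\frac{d^2}{du^2}+u^6-\lambda u^2 .\tag{8}$$

**Result 2.** *For $|\mu|\le\ln\xi$, there are a number $\mathcal Z>0$ and a unitary $\mathcal U$ such that*

$$\big\|\mathcal Z\,\mathcal U\rho_{\rm ss}\mathcal U^\dagger-e^{-(\mathsf H_\lambda-e_0)/T}\big\|\le C(1+|\mu|)^C\,\xi^{-2/3}.\tag{9}$$

*The unitary is multiplication by $e^{ihX^4/8}$, followed by the rescaling $X=(48\xi^2)^{1/8}u$. Consequently, for any fixed $M$ and uniformly over all levels with $e_j-e_0\le MT$,*

$$\eta_j-\eta_0=\frac{e_j(\lambda)-e_0(\lambda)}{T}+O\big((1+|\mu|)^C\xi^{-2/3}\big).\tag{10}$$

Equation (9) is proved in Apps. D and E. Equation (10) follows because ordered eigenvalues move by at most the norm of a perturbation. For bounded $\mu$ it covers of order $\xi^{1/3}$ levels, and its error is small compared with the level scale $1/T\propto\xi^{-1/2}$.

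Two scaling variables appear for a simple reason. Before the rescaling, the operator in the exponent is, up to a constant,

$$\frac1\sigma\Big(\hat P^2-\frac\delta2\hat X^2+\frac{h^2}{12}\hat X^6\Big).$$

Observables average over many levels and respond to the barrier when its height is of order one, that is, when $\mu\sim1$. The lowest levels respond as soon as the barrier exceeds their zero-point energy, which happens at $\lambda\sim1$.

As a check, consider $g>1$ and drop the Kerr term. The steady state is then Gaussian with variances $g\sigma/(g\mp1)$. Near $\kappa_c$, its $H_{\rm ss}$ has spacing $\sqrt{2|\delta|}/\sigma$. This equals the harmonic limit $2\sqrt{|\lambda|}/T$ of Eq. (10).

## V. Loss of pairing and dissipative phase transition

### A. Number of kissing levels

For $\lambda>0$, the barrier top of $\mathsf H_\lambda$ is at zero energy. The zero-energy problem is known to be solvable [11,12]. Direct substitution gives the solutions

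$$e^{-u^4/4}L_m^{(-1/4)}(u^4/2)\ \text{ at }\lambda=8m+3,\qquad u\,e^{-u^4/4}L_m^{(1/4)}(u^4/2)\ \text{ at }\lambda=8m+5,$$

where $L_m^{(\pm1/4)}$ are Laguerre polynomials. These functions have $2m$ and $2m+1$ nodes, and every $e_j$ decreases strictly with $\lambda$. Hence the levels pass below the barrier exactly at $\lambda=3,5,11,13,\dots$, and the number below it differs from $\lambda/4$ by less than one.

To count pairs using only the spectrum of $H_{\rm ss}$, fix any $b\in(0,1/2)$. We say that levels $2j$ and $2j+1$ kiss if

$$\eta_{2j+1}-\eta_{2j}\le b\,(\eta_{2j+2}-\eta_{2j}).$$

Let $N_{\rm kiss}$ be the number of levels below the first pair that fails this test.

**Result 3.** *If $\xi\delta\to\infty$ while $\xi^{2/3}\delta$ stays bounded, then for every $b$ and $n_{\rm th}$,*

$$N_{\rm kiss}=[1+o(1)]\,\frac{\sqrt3}{2}\,\xi\Big(1-\frac{\kappa}{\kappa_c}\Big).\tag{11}$$

To prove this, rescale $u\to\lambda^{1/4}u$. Then $\mathsf H_\lambda$ becomes $\lambda^{3/2}(-\hbar^2\partial_u^2+u^6-u^2)$ with $\hbar=1/\lambda$. For the operator in parentheses and fixed small $a>0$, one-dimensional semiclassical theory [13,14] gives the following as $\hbar\to0$.

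1. The number of eigenvalues below a fixed energy is the enclosed phase-space area divided by $2\pi\hbar$, up to $o(1/\hbar)$.
2. Below energy $-a$, the eigenvalues form doublets with splitting $o(\hbar)$. Successive doublets are at least $c\hbar$ apart.
3. In $[a,2a]$, consecutive eigenvalues are separated by $[1+o(1)]\,2\pi\hbar$ divided by the classical period.

A spacing of order $\hbar$ corresponds to a spacing of order $\sqrt{\lambda/\xi}$ in $\eta$, which is much larger than the error in Eq. (10). All doublets below $-a$ therefore pass the test. In $[a,2a]$ the ratio of the two spacings tends to $1/2$, so the test fails. The area below zero energy is $4\int_0^1u\sqrt{1-u^4}\,du=\pi/2$. Letting $a\to0$ gives $N_{\rm kiss}=[1+o(1)]\lambda/4$, which is Eq. (11).

In this region, Eq. (1) exceeds the true count by a factor proportional to $\delta^{-1/2}$, which grows at least as fast as $\xi^{1/3}$.

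The first fact also determines the density of states. At fixed $\mu>0$, the level count of $H_{\rm ss}-\eta_0$ divided by $\lambda$ converges to a phase-space area divided by $2\pi$. The derivative of this area is proportional to the classical period, which diverges logarithmically at the barrier top. The barrier height is $2(\lambda/3)^{3/2}$, so the limiting density of states has the logarithmic singularity of an ESQPT at

$$\eta_c-\eta_0=\frac{4\sqrt2}{3}\,\frac{\xi\,\delta^{3/2}}{2n_{\rm th}+1}.\tag{12}$$

### B. Splitting of the last pair

Let $\gamma(\lambda)=e_1-e_0$, and choose the two eigenfunctions $\phi_0,\phi_1$ positive for $u>0$. There,

$$\phi_1'\phi_0-\phi_1\phi_0'=\gamma\int_u^\infty\phi_0\phi_1>0 .$$

Thus $\phi_1^2/\phi_0^2$ increases with $|u|$, and $\gamma'=-\int u^2(\phi_1^2-\phi_0^2)\,du<0$.

As $\lambda\to\infty$, the quantity $-\ln\gamma$ is asymptotic to the tunneling action between the two minima [15]:

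$$-\ln\gamma\sim\frac\lambda3\int_{-1}^1(1-t^2)\sqrt{t^2+2}\,dt=\frac\lambda2\ln(2+\sqrt3).\tag{13}$$

Every $\gamma^*\in(0,\gamma(0))$ therefore equals $\gamma(\lambda^*)$ for a unique $\lambda^*>0$.

**Result 4.** *Let $\kappa^*$ be the infimum of the rates $\kappa\ge g_0\kappa_c$ at which $\eta_1-\eta_0>\gamma^*/T$. Then*

$$1-\frac{\kappa^*}{\kappa_c}=\frac{\lambda^*+o(1)}{2\sqrt3\,\xi}.\tag{14}$$

Indeed, for $\mu\ge\ln\xi$ we have $\xi\delta^{3/2}\ge(\ln\xi)^{3/2}/2$. Equations (6) and (7) then make the splitting smaller than any power of $1/\xi$. For $0\le\mu\le\ln\xi$, Eq. (10) gives $T(\eta_1-\eta_0)=\gamma(\lambda)+o(1)$ uniformly. The strict monotonicity of $\gamma$ yields Eq. (14), so $\nu=1$.

This also explains two observations in Ref. [3]. The threshold must shrink with $\xi$, because the splitting at $\kappa_c$ itself is only of order $\xi^{-1/2}$. The result is insensitive to the precise threshold because, by Eq. (13), $\lambda^*$ depends only logarithmically on a small $\gamma^*$.

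### C. Dissipative phase transition

The same estimates control the photon number $n_{\rm ss}$, since $\langle s\rangle=(n_{\rm ss}+1)/\xi$. For fixed $g<1$, App. B gives $\langle s\rangle=s_*+O(\xi^{-1/2})$. For $g>1$, Eq. (4) with $f=r^2$ gives $(g-1)\langle r^2\rangle\le g(2\sigma+1)$. For bounded $\mu$, Eq. (E4) gives

$$n_{\rm ss}=\frac{(2\xi)^{2/3}}{2}\,\frac{\int x^2e^{-V/\sigma}dx}{\int e^{-V/\sigma}dx}+O(1),\qquad V(x)=\frac{x^6}{12}-\frac{\mu x^2}{2}.\tag{15}$$

Hence $n_{\rm ss}/\xi\to\sqrt{\max(1-g^2,0)}$ for every $g>0$. This supplies error bounds for the continuous transition described in Refs. [3–5].

The transition is rounded over $\delta\sim\xi^{-2/3}$. Across the narrower window $\delta\sim\xi^{-1}$ in which the last pair splits, the relative change of $n_{\rm ss}$ is only $O(\xi^{-1/3})$.

## VI. Conclusions

We proved that steady-state spectral kissing is exponential at every fixed $0<\kappa/\kappa_c<1$ and at every temperature. Its disappearance is governed by a sextic oscillator with the single parameter $(\kappa_c-\kappa)/K$, and temperature only rescales the spectrum. This gives the number of kissing levels, the position of the ESQPT singularity, and the exponent $\nu=1$.

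Two questions remain open. At fixed $\kappa/\kappa_c$ and $n_{\rm th}>0$, we have a lower bound proportional to $\xi$ on the number of paired levels, but not its sharp coefficient. Our constants are also not uniform in the limit $\kappa/\kappa_c\to0$.

## Appendix A: Existence and moments of the steady state

Write $\hat n=\hat a^\dagger\hat a$. Multiply the drive on both sides by a smooth cutoff in $\hat n/M$ that falls from one to zero between $M$ and $2M$, and truncate the Fock space at $3M$. The resulting finite Lindblad equation has a parity-symmetric stationary state.

For the modified Hamiltonian, $\hat H^k-K^k\hat n^{2k}$ is a banded matrix. Its entries are $O(n^{2k-1})$ and their differences along each diagonal are $O(n^{2k-2})$, uniformly in $M$. The adjoint Liouvillian therefore maps $\hat H^k$ to an operator bounded above by

$$-2k\kappa K^k\hat n^{2k}+{\rm const}\,(1+\hat n)^{2k-1}.$$

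The truncation only removes a positive gain term. All moments are thus bounded uniformly in $M$, and a subsequence converges to a stationary state of Eq. (2). Its Wigner and Husimi functions are Schwartz functions, which justifies the integrations by parts below.

For bounds uniform in $\xi$ and $g\in[g_0,2]$, let $\Theta=1+s^2/4+hXP$, which is comparable to $1+s^2$. Then

$$F\cdot\nabla\Theta=-g(s^2+2hXP)\le-2g(\Theta-1).$$

The other terms of $\mathcal A\Theta^k$ are $O(h\Theta^{k-1/2})$. Equation (4) gives $\langle\Theta^k\rangle\le C\langle\Theta^{k-1/2}\rangle$, so

$$\langle s^k\rangle\le C_k,\qquad {\rm Tr}\,\rho_{\rm ss}\hat n^k\le C_k\xi^k.\tag{A1}$$

At least half of the probability lies in the first $C\xi$ Fock states. Hence $p_0\ge c/\xi$.

## Appendix B: Concentration near the attractors

Let $D=s_*^3/h\ge2\xi\delta^{3/2}$. We may assume that $D$ exceeds a large constant, since Eq. (6) is otherwise trivial.

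### 1. Lyapunov function

Set $\tau=s-s_*$, $\psi(s)=s_*\tau/(1+s)$, and $\alpha=g_0/15$. Define

$$\Lambda=\frac{\tau^2}{4h}+(1-\alpha)s_*Z^2+\alpha\psi YZ,\qquad \Gamma=(s+s_*)Z^2+\psi\tau Y^2 .$$

Adding a cross term to the energy is a standard device for Langevin equations [16]. With $\mathcal E=\tau^2/(4h)+s_*Z^2$, we have $|\psi YZ|\le\mathcal E/2$ and hence $|\Lambda-\mathcal E|\le\mathcal E/10$.

Equation (5) gives $\dot s=4h(s_*YZ-gZ^2)$ and

$$\begin{aligned}F\cdot\nabla\Lambda={}&-2g(s+s_*)Z^2-\alpha\psi\tau Y^2+2\alpha(s_*\tau-g\psi)YZ\\&+\alpha\big[4gs_*+(s+s_*)\psi+4h\psi'Y(s_*Y-gZ)\big]Z^2 .\end{aligned}\tag{B1}$$

Since $|\psi|\le s_*$ and $\psi'\le2s_*/(1+s)^2$, the bracket is at most $7(s+s_*)$. The $YZ$ term is at most $\alpha\psi\tau Y^2/2+8\alpha(s+s_*)Z^2$. Therefore

$$F\cdot\nabla\Lambda\le-\alpha\Gamma/2 .$$

Let $-B$ be the quadratic Taylor part of Eq. (B1) at the origin. Its coefficients give

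$$B\ge\tfrac\alpha2(s_*Z^2+s_*^3Y^2),\qquad \Delta B\le Cs_*,\qquad |F\cdot\nabla\Lambda+B|\le C\frac{s}{s_*}B\quad(s\le s_*).$$

The Hessian of $\Lambda$ differs from its value at the origin by $O(s)$. The last term of Eq. (4) also contributes $O(s)$. At the origin, $\Delta\Lambda=-2\alpha s_*$ and $\nabla\cdot J\nabla\Lambda=-\Delta B/2$. Thus, everywhere,

$$\mathcal A\Lambda=F\cdot\nabla\Lambda+\Delta B/4-2\alpha g\sigma s_*+O(s).\tag{B2}$$

Define the wells by $\Omega=\{s_*\Lambda\le D/100\}$. In $\Omega$,

$$|\tau|\le s_*/4,\qquad hY^2\ge s_*/2,\qquad |\nabla\Lambda|^2\le C\Gamma/s_* .$$

Choose a smooth $f$ with $0\le f''\le\theta s_*f'$, such that $f'(\Lambda)=e^{\theta s_*\Lambda}$ for $s_*\Lambda\le D/200$ and $f'$ equals a constant $f'_\infty$ outside $\Omega$. For small fixed $\theta$, the terms containing $f''$ are absorbed, and

$$\mathcal Af(\Lambda)\le f'(\Lambda)\,[-\alpha\Gamma/4+C(s+s_*)].\tag{B3}$$

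### 2. The hyperbolic point

The positive term $\Delta B/4$ in Eq. (B2) can be removed with the uncertainty principle. The function $e^{r^2/2}Q$ is a sum of squared moduli of entire functions, so its logarithm is subharmonic. This means $Q(\Delta Q+2Q)\ge|\nabla Q|^2$. For any normalized quadrature $L$, completing the square gives

$$L^2Q+L\,\partial_LQ+(\Delta Q+2Q)/4\ge0 .$$

Multiply by a cutoff $\chi(s)\ge0$, integrate by parts, and sum over the principal axes of $B$ with their weights. The result is

$$\langle U\rangle\ge0,\qquad U=\chi\,(B-\Delta B/4)-2h\chi'B+\Delta B\,\Delta\chi/8 .$$

Let $\chi$ fall smoothly from one to zero between $\beta s_*$ and $2\beta s_*$, with $\beta<1/4$. The function

$$I=\mathcal Af(\Lambda)+(1-\vartheta)f'_\infty U$$

then has $\langle I\rangle\ge0$. Choose $\vartheta>0$ small, then $\beta$ small, and then $D$ large. There are three regions.

For $s\le\beta s_*$, Eq. (B2) gives

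$$I/f'_\infty\le(C\beta-\vartheta)B-2\alpha g\sigma s_*+C(\vartheta+\beta)s_*\le-\alpha g\sigma s_* .$$

For $\beta s_*\le s\le2\beta s_*$, we have $h|\chi'|+|\Delta\chi|\le C/D$ and $B\ge cs_*D$. Hence $I/f'_\infty\le-\vartheta B/2+Cs_*\le-s_*$.

For $s\ge2\beta s_*$, we have $U=0$. The inequalities $\Gamma\ge(s+s_*)Z^2$ and $\Gamma\ge\psi\tau r^2$ imply

$$\frac{\Gamma}{s+s_*}\ge c\Big(Z^2+\frac{\psi\tau}{h}\Big)\ge c\min(s_*\Lambda,D),$$

as one sees by treating $s\le2$ and $s\ge2$ separately. By Eq. (B3), $I\le-(s+s_*)f'$ unless $s_*\Lambda\le C$. In that case $f'\le C$, $s\le2s_*$, and $I\le Cs_*$.

In all three regions, $I\le-c(s+s_*)f'+Cs_*$. Averaging gives

$$\Big\langle(1+s/s_*)\exp\big[\theta\min(s_*\Lambda,\,D/200)\big]\Big\rangle\le C.\tag{B4}$$

Since $|\tau|\le\min(C\sqrt{h\Lambda},\,s+s_*)$, it follows that $\langle|\tau|\rangle\le Cs_*D^{-1/2}$, as used in Sec. V C.

## Appendix C: Pairing of the eigenvalues

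Write $\rho=\rho_{\rm ss}$, and let $\pi_0$ be the probability that $|\hat Y|\le2$. The $Y$ marginal of $Q$ is the distribution of $\hat Y$ convolved with a Gaussian of variance $1/2$. The strip $|Y|\le3$ lies outside $\Omega$, so Eq. (B4) gives $\pi_0\le Ce^{-cD}$.

Let $\chi_+(Y)$ rise smoothly from zero at $Y=1$ to one at $Y=2$. Set $\chi_-(Y)=\chi_+(-Y)$ and $\rho_\times=\chi_+\rho\chi_-$. Because $\nabla\cdot F=-2g$, the operator in Eq. (3) satisfies

$${\rm Re\,Tr}\,\rho_\times^\dagger\mathcal L\rho_\times=g\|\rho_\times\|_2^2-g\sigma\big(\|[\hat Y,\rho_\times]\|_2^2+\|[\hat Z,\rho_\times]\|_2^2\big).$$

The kernel of $\rho_\times$ is supported where $Y-Y'\ge2$, and $\sigma\ge1/2$. The right side is therefore at most $-g\|\rho_\times\|_2^2$, which gives $g\|\rho_\times\|_2\le\|\mathcal L\rho_\times\|_2$.

Next, $\mathcal L\rho_\times=\mathcal L\rho_\times-\chi_+(\mathcal L\rho)\chi_-$ is a finite sum of terms $A_1\rho A_2^\dagger$. The $A_i$ are differential operators in $Y$ with polynomially bounded coefficients. In each term one of them, say $A$, is a commutator with $\chi_\pm$ and is supported in $|Y|\le2$. By Cauchy–Schwarz and Eq. (A1),

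$${\rm Tr}\,\rho A^\dagger A\le\pi_0^{1/2}\,[{\rm Tr}\,\rho(A^\dagger A)^2]^{1/2}\le C\xi^C\pi_0^{1/2}.$$

Using $\|A_1\rho A_2^\dagger\|_2\le\|A_1\rho^{1/2}\|_2\|A_2\rho^{1/2}\|_2$, we obtain $\|\rho_\times\|\le C\xi^C\pi_0^{1/4}$.

The block of $\rho$ between $Y>0$ and $Y<0$ differs from $\rho_\times$ by at most $2\sqrt{\pi_0}$ in norm. With $S={\rm sgn}\,\hat Y$, the state $\rho$ is therefore within $C\xi^Ce^{-cD}$ of $\rho'=(\rho+S\rho S)/2$. The operator $\rho'$ commutes with $S$ and with parity, and these two anticommute. Its even and odd blocks thus have identical spectra. The min–max principle now gives Result 1.

For the gap bound in Eq. (7), we follow partial sums of eigenvalues, as in the majorization argument of Ref. [17]. Let $\Pi$ project on the first $j+1$ eigenvectors of $\rho$, and set

$$a_1=\|(1-\Pi)\hat a\Pi\|_2^2,\qquad a_2=\|\Pi\hat a(1-\Pi)\|_2^2=a_1+j+1 .$$

The Hamiltonian does not contribute to ${\rm Tr}\,\Pi\mathcal L\rho=0$. Balancing the flows into and out of this subspace gives

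$$p_j\,[(n_{\rm th}+1)a_1+n_{\rm th}a_2]\le p_{j+1}\,[(n_{\rm th}+1)a_2+n_{\rm th}a_1].$$

Hence $p_{j+1}/p_j\ge n_{\rm th}/(n_{\rm th}+1)$.

## Appendix D: A priori bounds in the critical region

Let $\varepsilon=h^{1/3}$ and $x=\varepsilon X$, so that $\delta=\mu\varepsilon^2$. We assume $|\mu|\le\ln\xi$ and write $A\lesssim A'$ for $A\le C(1+|\mu|)^CA'$. Constants may depend on the order of the moment or derivative.

### 1. Moments

Set $d=2hP^2$, $q=2hXP$, and $M_k=\langle s^k\rangle$. The flow gives $\dot s=2\delta s-2d$ and $\dot q=-2gq-2s(s-d)$. For $k\ge1$,

$$\mathcal As^k=2ks^{k-1}(\delta s-d)+O(hs^{k-1}),$$

$$\mathcal A(s^kq)=-2s^{k+2}+2s^{k+1}d+O(s^k|q|)+O(hs^k+hs^{k+1}).$$

The first identity gives $\langle s^{k-1}d\rangle\le|\delta|M_k+ChM_{k-1}$. In the second, $q^2\le2sd$ implies $Cs^k|q|\le s^{k+2}+C's^{k-1}d$. Together they give

$$(1-2|\delta|)M_{k+2}\le C|\delta|M_k+Ch(M_{k-1}+M_k+M_{k+1}).$$

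For $t=M_{k+2}^{1/(k+2)}$, Hölder's inequality yields $t^3\le C|\delta|t+Ch(1+t+t^2)$. Thus $t\lesssim\varepsilon$, and all moments of $s/\varepsilon\ge x^2$ are $\lesssim1$.

Finally,

$$\mathcal AP^{2k}=-2k(1+g)P^{2k}+O\big((s+h)|X||P|^{2k-1}+P^{2k-2}\big).$$

Since $s|X|\le(s/\varepsilon)^{3/2}$ and $h|X|\le|x|$, Young's inequality gives $\langle P^{2k}\rangle\lesssim1$.

### 2. Derivatives

Let $\omega=(1+x^2+P^2)^{1/2}$. Plancherel's theorem and convexity give

$$2\pi\|X^kW\|_{L^2}^2\le{\rm Tr}\,\rho^2\hat X^{2k}\le\langle X^{2k}\rangle,$$

and likewise for $P$. Hence $\|\omega^kW\|_{L^2}\lesssim1$.

Pair Eq. (3) with $(-\Delta)^kW$. The last term drops out, because $\mathcal R$ is antisymmetric and commutes with $\Delta$. After integration by parts, only derivatives of $F$ remain, and these are bounded by $C(1+s)\le C\omega^2$. Therefore

$$\|\nabla^{k+1}W\|_{L^2}\le C\sum_{j\le k}\|\omega\nabla^jW\|_{L^2}.$$

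On each unit square, $\omega$ is comparable to a constant. There we use $\|W\|_{H^k}\le t\|W\|_{H^{k+1}}+Ct^{-k}\|W\|_{L^2}$, with $t$ a small multiple of $1/\omega$. Summing over the squares gives

$$\|W\|_{H^{k+1}}\le C\|\omega^{k+1}W\|_{L^2}\lesssim1 .$$

Integration by parts then yields, for all $a$ and $k$,

$$\|\omega^a\nabla^kW\|_{L^2}^2\le C\|\omega^{2a}W\|_{L^2}\|W\|_{H^{2k}}\lesssim1.\tag{D1}$$

## Appendix E: Derivation of the sextic Gibbs state

### 1. Slow and fast variables

Put $y=P+x^3/2$ and $W=\varepsilon w(x,y)$. The function $w$ has unit integral and is even under $(x,y)\to(-x,-y)$.

For $\zeta=1$ or $\zeta=\varepsilon$, let $\mathcal S_\zeta$ denote the families of Schwartz functions for which

$$\|x^iy^j(\zeta\partial_x)^k\partial_y^lv\|_{L^2}\lesssim1\quad\text{for all }i,j,k,l .$$

We use the same notation for functions of $x$ alone. Clearly $\mathcal S_1\subset\mathcal S_\varepsilon$. Equation (D1) says that $w\in\varepsilon^{-1/2}\mathcal S_\varepsilon$.

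In the new variables, $\partial_X=\varepsilon(\partial_x+\tfrac32x^2\partial_y)$ and

$$F_X=\varepsilon(\mu x+x^2P)+\varepsilon^3P^3,\qquad F_P=-2y+\varepsilon^2(\mu P-xP^2),\qquad h\mathcal R=\varepsilon^2x\partial_y-\varepsilon^3P\partial_X .$$

Integrating Eq. (3) over $P$ shows that the current along $X$ is constant, and hence zero:

$$\mathcal Jw\equiv\int\big[g\sigma\partial_x-\mu x-x^2P-\varepsilon^2P^3+\varepsilon^2P(2+\Delta/4)\big]w\,dy=0 .$$

Write $\bar v=\int v\,dy$, and take $V$ from Eq. (15). Then

$$\mathcal L=\mathcal K+\varepsilon\mathcal P_1,\qquad \mathcal K=\partial_y(2y+\sigma\partial_y)+\sigma(\varepsilon\partial_x)^2,\tag{E1}$$

$$\mathcal Jv=\mathcal J_0v+\varepsilon\overline{\mathcal P_2v},\qquad \mathcal J_0v=(\sigma\partial_x+V')\bar v-x^2\,\overline{yv}.\tag{E2}$$

Here $\mathcal P_{1,2}$ are polynomials in $x,y,\varepsilon\partial_x,\partial_y,\mu,\varepsilon$, so they preserve $\mathcal S_\varepsilon$.

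Let $G\propto e^{-y^2/\sigma}$ and $m_0\propto e^{-V/\sigma}$ be normalized densities. Their product $w_0=m_0G\in\mathcal S_1$ is the approximation of Ref. [4]. When expressed with $\partial_x$ instead of $\varepsilon\partial_x$, both $\mathcal L-\partial_y(2y+\sigma\partial_y)$ and $\mathcal J-\mathcal J_0$ carry a factor $\varepsilon^2$. Therefore $\mathcal Lw_0$ and $\mathcal Jw_0$ lie in $\varepsilon^2\mathcal S_1$.

### 2. Bounding the correction

Let $v^\perp=v-\bar vG$. For even $f(x,y)$ and odd $\phi(x)$, consider

$$\mathcal Kv^\perp=f^\perp,\qquad \mathcal J_0v=\phi,\qquad \int v\,dx\,dy=0.\tag{E3}$$

We claim that this system has a unique even Schwartz solution $v=\mathcal T(f,\phi)$, and that $\mathcal T$ preserves both $\mathcal S_1$ and $\mathcal S_\varepsilon$.

In Fourier variables $(k,l)$, the semigroup $e^{t\mathcal K}$ acts as

$$\hat f(k,l)\mapsto\exp\big[-\sigma\varepsilon^2k^2t-\sigma l^2(1-e^{-4t})/4\big]\,\hat f(k,e^{-2t}l).$$

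The transform of $f^\perp$ vanishes at $l=0$. Each seminorm of $e^{t\mathcal K}f^\perp$ is therefore bounded by $C(1+t)^Ce^{-2t}$ times finitely many seminorms of $f$. The first equation thus has the unique solution $v^\perp=-\int_0^\infty e^{t\mathcal K}f^\perp dt$, which lies in the same class as $f$.

The second equation becomes $(\sigma\partial_x+V')\bar v=\phi_1$, where $\phi_1=\phi+x^2\overline{yv^\perp}$ is odd. Let $x_*\ge0$ minimize $V$. For $x\ge0$, set

$$m(x)=\frac1\sigma\int_{x_*}^xe^{-[V(x)-V(x')]/\sigma}\phi_1(x')\,dx'.$$

On the half-line, $V$ is monotone on each side of $x_*$. Also $V'\ge\sigma$ beyond some $R\lesssim1$. The exponential is hence at most $\min(1,e^{R-|x-x'|})$. This bounds every polynomially weighted $L^2$ norm of $m$ with a constant polynomial in $R$. The differential equation then bounds the derivatives.

Since $\phi_1$ is odd, the even extension of $m$ solves the equation on the whole line. The last condition in Eq. (E3) fixes $\bar v=m-m_0\int m\,dx$. This proves the claim.

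Now take $v=w-w_0$. Equations (E1) and (E2) give the exact identity

$$v=-\mathcal T(\mathcal Lw_0,\mathcal Jw_0)-\varepsilon\,\mathcal T\big(\mathcal P_1v,\overline{\mathcal P_2v}\big).$$

The first term is in $\varepsilon^2\mathcal S_1$. The second gains a factor $\varepsilon$ over $v$ in $\mathcal S_\varepsilon$. Starting from $v\in\varepsilon^{-1/2}\mathcal S_\varepsilon$, three iterations give $v\in\varepsilon^2\mathcal S_\varepsilon$. A fourth gives

$$w-w_0\in\varepsilon^2\mathcal S_1+\varepsilon^3\mathcal S_\varepsilon.\tag{E4}$$

### 3. From the Wigner function to the operator

Let ${\rm Op}$ denote Weyl quantization in $(x,P)$, with $[\hat x,\hat P]=i\varepsilon$. Then $\rho_{\rm ss}=2\pi\varepsilon\,{\rm Op}(w)$.

The norm of ${\rm Op}(v)$ is bounded by a constant times the $L^1$ norm of the Fourier transform of $v$. It is also bounded by the Hilbert–Schmidt norm $(2\pi\varepsilon)^{-1/2}\|v\|_{L^2}$. Applying these two bounds to the two terms of Eq. (E4), respectively, gives $\|{\rm Op}(w-w_0)\|\lesssim\varepsilon^2$.

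Put $\Phi=y^2+V-\min V$ and $z_0=\int e^{-\Phi/\sigma}dx\,dy\lesssim1$. We have shown that

$$\Big\|\frac{z_0}{2\pi\varepsilon}\rho_{\rm ss}-{\rm Op}(e^{-\Phi/\sigma})\Big\|\lesssim\varepsilon^2.\tag{E5}$$

It remains to exchange quantization and exponentiation. The quantization of $\Phi$ is

$$\hat\Phi=(\hat P+\hat x^3/2)^2+V(\hat x)-\min V\ge0 .$$

For $A_t={\rm Op}(e^{-t\Phi})$, the Moyal expansion terminates and its odd orders cancel in the anticommutator:

$$\partial_tA_t+\tfrac12\{\hat\Phi,A_t\}=\varepsilon^2\,{\rm Op}(R_t).$$

Here $R_t$ is a linear combination, with bounded coefficients, of the terms $(\partial_x^i\partial_P^j\Phi)(\partial_x^j\partial_P^ie^{-t\Phi})$ with $i+j=2,4,6$.

Because $x^6+P^2\lesssim1+\Phi$, for $0\le t\le1/\sigma$ we have

$$|\partial_x^i\partial_P^j\Phi|\lesssim(1+\Phi)^{1-(i+3j)/6},\qquad |\partial_x^j\partial_P^ie^{-t\Phi}|\lesssim(1+\Phi)^{-(j+3i)/6}.$$

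The product is $\lesssim(1+\Phi)^{1-2(i+j)/3}\le1$, and the same holds for its derivatives. The Calderón–Vaillancourt theorem [14] bounds $\|{\rm Op}(R_t)\|$ by the suprema of finitely many derivatives of $R_t$, uniformly for $\varepsilon\le1$. Hence $\|{\rm Op}(R_t)\|\lesssim1$.

Integrating the $t$ derivative of $e^{-(1/\sigma-t)\hat\Phi/2}A_t\,e^{-(1/\sigma-t)\hat\Phi/2}$ from $0$ to $1/\sigma$ gives

$$\|{\rm Op}(e^{-\Phi/\sigma})-e^{-\hat\Phi/\sigma}\|\lesssim\varepsilon^2.\tag{E6}$$

Conjugation by $e^{ihX^4/8}$ turns $\hat\Phi$ into $\hat P^2+h^2\hat X^6/12-\delta\hat X^2/2-\min V$. With $X=\ell u$ and $\ell^8=12/h^2=48\xi^2$, this equals $\ell^{-2}\mathsf H_\lambda-\min V$. The parameters are $\lambda=\delta\ell^4/2$ and $T=\sigma\ell^2$, as defined in Sec. IV.

A Gaussian trial function of width $\sqrt\varepsilon$ in $x$, centered at $x_*$, shows that the lowest eigenvalue $E_0$ of this operator satisfies $0\le E_0\lesssim\varepsilon$. Equations (E5) and (E6) then give Eq. (9) with $\mathcal Z=z_0e^{E_0/\sigma}/(2\pi\varepsilon)$.
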